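\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Sequential Monte Carlo approximation schemes for multiterminal
reliability and passage times in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Importance sampling with resampling, run along the exploration of a random
network, is shown to approximate small connection probabilities to any
prescribed relative error. A martingale representation reduces the choice of
resampling weights to finding an upper bound on conditional probabilities that
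is accurate on average, and we show how to learn such bounds. For the
probability that a source reaches $k$ given terminals in an arbitrary directed
or undirected network, this gives a randomized approximation scheme whose
running time is $2^{O(k)}$ times a fixed polynomial. Under the exponential time
hypothesis, $2^{O(k)}$ cannot be replaced by $2^{o(k)}$. We also obtain a fully
polynomial scheme for the distribution function of the passage time between two
vertices when the edge lengths are independent with arbitrary finitely supported
laws.
\end{abstract}

\section{Introduction}

When the components of a network fail independently, a basic quantity is the
probability $\alpha$ that a source can still reach each of $k$ designated
terminals. Computing it is the $K$-terminal reliability problem (see Colbourn
\cite{Col}), which is \#P-hard already for $k=1$ (Valiant \cite{Val}). Direct
simulation needs about $1/\alpha$ trials, and $\alpha$ can be exponentially
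small in the size of the network. The same difficulty arises when the edges have
random lengths and $\alpha$ is the probability that the shortest path between
two vertices is unusually short, a problem that goes back to Frank \cite{Fra}.
Schemes with guaranteed relative error are known at the two ends of the range of
$k$. Guo and Jerrum \cite{GJ} dealt with undirected networks in which every
vertex is a terminal. For $k=1$, Feng and Guo \cite{FG} and Amarilli et al.\
\cite{ABGM} dealt with acyclic networks, and Feng, Fu and Guo \cite{FFG} have
recently treated general ones. For intermediate $k$ the problem contains the
Steiner tree problem, so the best one can hope for is the dependence $2^{O(k)}$
that Dreyfus and Wagner \cite{DW} achieved for the latter. To our knowledge, no
scheme has been given whose running time is a function of $k$ times a fixed
polynomial. Nor do we know of a polynomial scheme for passage times in general
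networks; Li and Shi \cite{LS} gave one for a single path. In this paper we
solve both problems.

We use the \emph{sequential importance sampling and resampling} (SISR) method of
Chan and Lai \cite{CL}. For large deviations of random walks, they took the
resampling weights from an upper bound on the conditional probability of the
rare event, and used a martingale representation to show that the errors made at
the successive stages add up. Section~\ref{sec2} gives a version of this
argument for the exploration of a network. Section~\ref{sec3} constructs the
upper bounds, with Harris' inequality in the role that large deviation theory
plays in \cite{CL}. Passage times are treated in Theorem~\ref{th1} and
multiterminal reliability in Theorem~\ref{th2}. Section~\ref{sec4} applies these
theorems to the classical models with random edges and shows that the dependence
on $k$ is of the best possible order.

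Besides \cite{CL}, our procedure draws on (a) the particle methods of Aldous and
Vazirani \cite{AV} and Del Moral and Garnier \cite{DG}, and the principle of
Sinclair and Jerrum \cite{SJ} that coarse estimates can guide an accurate
sampler; (b) the device of Jerrum, Sinclair and Vigoda \cite{JSV} of learning
weights while the parameters are changed slowly; and (c) the estimator of Karp,
Luby and Madras \cite{KLM} for unions of events, combined with the reuse of one
stored sample for exponentially many queries as in Arenas et al.\ \cite{ACJR}
and in \cite{FG}. The closest earlier result is that of \cite{FFG}, and we make
no claim of priority for $k=1$ without lengths. Starting from that case, one can
bound $\alpha$ above by summing over the branch points of a Steiner tree, using
the inequality of van den Berg and Kesten \cite{BK}, and below by Harris'
inequality. These bounds lose a factor $n$, the number of vertices, at every
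branch point, and so lead to a running time $n^{O(k)}$. The main new step here,
Lemma~\ref{lem4}, removes this loss by computing the resampling weights with a
second particle system.

\section{SISR along an exploration and a martingale representation}\label{sec2}

Let $V$ be a set of $n$ vertices and let $\omega=(\omega_v)_{v\in V}$ have
independent coordinates in $\{0,1\}$ with $P\{\omega_v=1\}=p_v$. We call $v$
\emph{open} if $\omega_v=1$ and \emph{closed} otherwise. An \emph{exploration}
tests the $n$ vertices one at a time, the next vertex being a deterministic
function of the outcomes so far. Let $Y_t$ be the record of the first $t$ tests.
Given $Y_t$, the untested coordinates are independent and have their original
laws. For an event $\Gamma$ with $\alpha=P(\Gamma)>0$, let $f_t(y)$ be the
probability of $\Gamma$ when the tested coordinates are fixed as in the record
$y$. Thus $f_0=\alpha$, $f_n=\one_\Gamma$, and $f_t(Y_t)$ is a martingale. We
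call $(g_1,\dots,g_n)$ a \emph{$\kappa$-majorant} if $g_n=\one_\Gamma$ and, for
$1\le t\le n$,
\begin{enumerate}
\item[(C1)] $g_t(y)\ge f_t(y)$ for every record $y$,
\item[(C2)] $Eg_t(Y_t)\le\kappa\alpha$.
\end{enumerate}
The ratio $g_t(y)/f_t(y)$ may be arbitrarily large for individual records.

The SISR procedure with $m$ particles generates random measures $\nu_t$ on
records, starting from the unit mass $\nu_0$ at the empty record. At stage $t$,
split every atom $y$ of $\nu_{t-1}$ into its two extensions, in the proportions
$p_v$ and $1-p_v$, where $v$ is the vertex tested after $y$. Call the resulting
measure $\wt\nu_t$ and put $W_t=\wt\nu_t(g_t)$, where $\nu(g)$ denotes
$\int g\,d\nu$. If $W_t=0$, let $\nu_t=0$. Otherwise draw
$Y_t^{(1)},\dots,Y_t^{(m)}$ independently from the probability measure
$g_t\wt\nu_t/W_t$ and let
\begin{equation}\label{nu}
\nu_t=\frac{W_t}{m}\sum_{i=1}^m\frac{\delta_{Y_t^{(i)}}}{g_t(Y_t^{(i)})}.
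\end{equation}
The resampling weight of an extension $y'$ of $y$ is therefore proportional to
its transition probability times $g_t(y')/g_{t-1}(y)$. Keeping both extensions
until the resampling step allows for very small $p_v$. The procedure returns the
estimate $\wh\alpha=W_n$ and the configuration $\wh\omega=Y_n^{(1)}$; if
$W_n=0$, let $\wh\omega$ be the configuration with all vertices open. It uses at
most $2mn$ evaluations of the majorant.

\begin{lemma}\label{lem1}
For a $\kappa$-majorant, $E\wh\alpha=\alpha$ and
\begin{equation}\label{L1}
E|\wh\alpha/\alpha-1|\le n\sqrt{\kappa/m}.
\end{equation}
The total variation distance between the law of $\wh\omega$ and
$P(\cdot\,|\,\Gamma)$ is also at most $n\sqrt{\kappa/m}$.
\end{lemma}

\begin{proof}
Let $\cF_t$ be generated by the first $t$ stages. By (\ref{nu}), for
$\varphi\ge0$,
\begin{equation}\label{unb}
E[\nu_t(\varphi)\,|\,\cF_{t-1}]=\wt\nu_t(\varphi\one_{\{g_t>0\}}).
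\end{equation}
It follows by induction that $E\wt\nu_t(\varphi)\le E\varphi(Y_t)$, so
$EW_t\le\kappa\alpha$ by (C2). Let $Z_t=\nu_t(f_t)$. Since
$\wt\nu_t(f_t)=Z_{t-1}$ and $f_t$ vanishes wherever $g_t$ does, (\ref{unb})
shows that $Z_t$ is a martingale, and
\begin{equation}\label{mart}
\wh\alpha-\alpha=\sum_{t=1}^n(Z_t-Z_{t-1}).
\end{equation}
By (C1), $f_t/g_t$ takes values in $[0,1]$, so its variance under
$g_t\wt\nu_t/W_t$ is at most its mean $Z_{t-1}/W_t$. Hence
$\Var(Z_t\,|\,\cF_{t-1})\le W_tZ_{t-1}/m$. By the Cauchy--Schwarz inequality,
\[
E|Z_t-Z_{t-1}|\le E\sqrt{W_tZ_{t-1}/m}\le\sqrt{EW_t\,EZ_{t-1}/m}
\le\alpha\sqrt{\kappa/m},
\]
and (\ref{L1}) follows from (\ref{mart}). For any event $B$, the martingale
argument applies with $f_t$ replaced by the conditional probability of
$B\cap\Gamma$. As the final particles are exchangeable, it gives
$E[\wh\alpha\one_{\{\wh\omega\in B\}}]=E\nu_n(B)=P(B\cap\Gamma)$. Therefore
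$|P\{\wh\omega\in B\}-P(B\,|\,\Gamma)|\le E|1-\wh\alpha/\alpha|$.
\end{proof}

With $m=\lceil16n^2\kappa/\varepsilon^2\rceil$, the relative error of
$\wh\alpha$ exceeds $\varepsilon$ with probability at most $1/4$. By Hoeffding's
inequality, the median of $R$ independent runs reduces this probability to
$e^{-R/8}$. We use this \emph{median rule} several times below.

\section{Efficient SISR for Monte Carlo computation of network
probabilities}\label{sec3}

Let $G$ be a directed graph on $V$, with rational probabilities $p_v\in(0,1]$.
Only the vertices are random; models with random edges are reduced to this one
in Section~\ref{sec4}. Paths may repeat vertices and may consist of one vertex.
A path is \emph{open} if all its vertices, including its ends, are open, and $u$
\emph{reaches} $v$ if there is an open path from $u$ to $v$. Let $A(v,T)$ be the
event that $v$ reaches every vertex of $T$. When the vertices carry nonnegative
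integer lengths $\ell_v$, the length of a path is the sum of the lengths of its
vertices, and $d(u,v)$ is the least length of an open path from $u$ to $v$, or
$\infty$ if there is none. We consider
\begin{align}
\alpha&=P\{d(s,z)\le L\},\label{p1}\\
\alpha&=P(A(s,K)),\qquad |K|=k\ge1.\label{p2}
\end{align}
Let $N$ be the length of the input, with all numbers written in binary, and let
$b=\sum_v\lceil\log_2(1/p_v)\rceil$, so that $b=O(N)$. An
\emph{$(\varepsilon,\delta)$-approximation} of $\alpha$ is a random number that
lies in $[(1-\varepsilon)\alpha,(1+\varepsilon)\alpha]$ with probability at
least $1-\delta$.

An event is \emph{increasing} if it is preserved by opening vertices. A nonempty
increasing event contains the configuration with all vertices open, and so has
probability at least $2^{-b}$. In particular it is easy to decide whether
$\alpha=0$. We assume that $\alpha>0$, and that $b\ge1$, since otherwise nothing
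is random. Harris' inequality \cite{Har} states that
\begin{equation}\label{harris}
P(A\cap B)\ge P(A)P(B)\qquad\text{for increasing events }A,B.
\end{equation}
The following example shows how it yields (C2).

\begin{example}\label{ex1}
The \emph{search from $s$} is the exploration that maintains the set $D$ of
tested vertices, a set $C\subset D$, initially empty, and the \emph{frontier}
$F$. The frontier consists of the untested vertices that are equal to $s$ or
have an in-neighbor in $C$. If $F\ne\emptyset$, its first vertex, in a fixed
ordering of $V$, is tested and is added to $C$ if it is open. If $F=\emptyset$,
the first untested vertex is tested and $C$ is unchanged. Whatever the untested
coordinates are, $C$ is exactly the set of tested vertices that $s$ reaches.
Cutting an open path after its last tested vertex, we see that
\begin{equation}\label{cut}
\begin{gathered}
s\text{ reaches a vertex }z\notin C\text{ if and only if}\\
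\text{there is an open path from }F\text{ to }z\text{ that avoids }D.
\end{gathered}
\end{equation}
Let $\Gamma=A(s,\{z\})$ and $h(v)=P(A(v,\{z\}))$. By (\ref{cut}), the function
$g_t=\one_{\{z\in C\}}+\sum_{v\in F}h(v)$ satisfies (C1). Let
\begin{equation}\label{Bv}
B_v=\{v=s\text{, or }s\text{ reaches an in-neighbor of }v\}.
\end{equation}
This event is increasing, it contains $\{v\in F\}$, and
$B_v\cap A(v,\{z\})\subset\Gamma$. By (\ref{harris}),
\[
Eg_t(Y_t)\le\alpha+\sum_vP(B_v)h(v)\le(n+1)\alpha.
\]
So we have an $(n+1)$-majorant, provided that the numbers $h(v)$ are known.
\end{example}

\subsection{Learning the resampling weights, and passage times}\label{sec31}

The upper bound in Example~\ref{ex1} forgets which vertices have been tested,
and Harris' inequality shows that little is lost on average. The bound involves
probabilities of the same kind as $\alpha$, but it needs them only up to a
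constant factor. By Lemma~\ref{lem1}, an error of this size affects the cost of
SISR and not the accuracy that it can attain. The weights can therefore be taken
from a slightly different network that has already been dealt with.

Define $p^{(0)},\dots,p^{(b)}$ by starting from $p^{(0)}_v=1$ for all $v$ and,
at each step, replacing one coordinate $p^{(j-1)}_v>p_v$ by
$\max\{p^{(j-1)}_v/2,\,p_v\}$. Then $p^{(b)}=p$. Let $P_j$ be the product
measure with parameters $p^{(j)}$. The probability of an increasing event $A$ is
an affine function of each parameter, with nonnegative slope and intercept, so
\begin{equation}\label{ann}
P_j(A)\le P_{j-1}(A)\le2P_j(A).
\end{equation}

\begin{theorem}\label{th1}
An $(\varepsilon,\delta)$-approximation of \textup{(\ref{p1})} can be computed
in time polynomial in $N$, $1/\varepsilon$ and $\log(1/\delta)$. A configuration
whose law is within total variation distance $\varepsilon$ of
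$P(\cdot\,|\,d(s,z)\le L)$ can be generated in time polynomial in $N$ and
$1/\varepsilon$.
\end{theorem}

The proof uses the following exploration, which is Dijkstra's algorithm. Let
$a_s=0$, and for $v\ne s$ let $a_v$ be the least length of an open path from $s$
to an in-neighbor of $v$. Define $\tau_v$ in the same way, allowing only paths
through tested vertices, so that $\tau_v\ge a_v$. At each stage, test the first
untested vertex among those with the smallest $\tau_v$. Write
$h(v,x)=P\{d(v,z)\le x\}$, which is $0$ for $x<0$.

\begin{lemma}\label{lem2}
Let $P$ be any of the measures $P_j$, and suppose that $h\le\wh h\le16h$ on
$V\times\{0,\dots,L\}$. Let $s\in V$ and $0\le x\le L$ be such that
$\Gamma=\{d(s,z)\le x\}$ has probability $\alpha>0$. Once $z$ has been tested,
$\Gamma$ is determined by the record, and we put $g_t=\one_\Gamma$. Before that,
put
\[
g_t=\sum_{v\ \mathrm{untested},\ \tau_v\le x}\wh h(v,x-\tau_v).
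\]
Then $(g_t)$ is a $\kappa$-majorant with $\kappa=1+16n(1+b)$.
\end{lemma}

\begin{proof}
Consider the moment when a vertex $u$ is chosen for testing. If an open path
from $s$ contains an untested vertex and $w$ is the first one, then the part
before $w$ has length at least $\tau_w\ge\tau_u$. Hence $a_u=\tau_u$, whatever
the untested coordinates are. It follows that for every tested $u$, the distance
$d(s,u)$ is determined by the record and, if finite, is attained by a path
through tested vertices. This proves the assertion about $\Gamma$.

Suppose that $z$ is untested and that $\Gamma$ occurs. On an open path from $s$
to $z$ of length at most $x$, let $v$ be the vertex following the last tested
one, or $v=s$ if none is tested. The part before $v$ has length at least
$\tau_v$, by the preceding paragraph. The rest is an open path of untested
vertices from $v$ to $z$, of length at most $x-\tau_v$. For given $v$, the
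conditional probability that such a path exists is at most $h(v,x-\tau_v)$. This
proves (C1).

Since $\tau_v\ge a_v$, we have $Eg_t(Y_t)\le\alpha+16\sum_vEh(v,x-a_v)$. Fix $v$
and $0<\lambda\le h(v,x)$, and let $c\in\{0,\dots,x\}$ be the largest integer
with $h(v,x-c)\ge\lambda$. Then $\{h(v,x-a_v)\ge\lambda\}=\{a_v\le c\}$. This
event is increasing, and its intersection with $\{d(v,z)\le x-c\}$ is contained
in $\Gamma$. By (\ref{harris}), its probability is at most $\alpha/\lambda$.
Therefore
\[
Eh(v,x-a_v)\le\int_0^1\min\{1,\alpha/\lambda\}\,d\lambda
=\alpha\{1+\log(1/\alpha)\}\le(1+b)\alpha,
\]
which proves (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $h_j$ be the function $h$ under $P_j$. For $j=0,\dots,b-1$ we construct a
table $\wh h_j$ with
\begin{equation}\label{table}
h_j\le\wh h_j\le8h_j\qquad\text{on }V\times\{0,\dots,L\}.
\end{equation}
For $j=0$, a shortest path computation gives $h_0$ exactly. Suppose that
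(\ref{table}) holds for $j-1$. By (\ref{ann}), $h_j\le\wh h_{j-1}\le16h_j$.
Lemma~\ref{lem2} applies to every starting vertex and every threshold $x\le L$.
Hence Lemma~\ref{lem1} and the median rule give, for any requested pair $(v,x)$,
a number in $[h_j(v,x),2h_j(v,x)]$, with failure probability at most $\eta$ and
in time $\poly(N,\log(1/\eta))$. It is shown in the Appendix that
$q=n\{2+b\lceil\log_2(L+1)\rceil\}$ such requests suffice to obtain
(\ref{table}), with $\wh h_j(v,\cdot)$ a step function whose values are among the
answers. Thus all the tables are correct with probability at least $1-bq\eta$.

Finally, apply Lemmas~\ref{lem1} and~\ref{lem2} under $P_b=P$, with
$\wh h=\wh h_{b-1}$ and $x=L$. Taking $\eta=\delta/(2bq)$ and using the median
rule gives the first assertion. Taking $\eta=\varepsilon/(2bq)$ and
$m=\lceil4n^2\kappa/\varepsilon^2\rceil$ gives the second.
\end{proof}

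\subsection{Multiterminal extensions}\label{sec32}

We now turn to (\ref{p2}), for which the result is as follows.

\begin{theorem}\label{th2}
An $(\varepsilon,\delta)$-approximation of \textup{(\ref{p2})} can be computed
in time
\[
2^{O(k)}\poly(N,1/\varepsilon,\log(1/\delta)).
\]
A configuration whose law is within total variation distance $\varepsilon$ of
$P(\cdot\,|\,A(s,K))$ can be generated in time $2^{O(k)}\poly(N,1/\varepsilon)$.
The polynomials do not depend on $k$.
\end{theorem}

The remaining terminals may be reached from as many as $k$ different frontier
vertices, and summing over these as in Example~\ref{ex1} would make $\kappa$ of
order $n^k$. We shall instead estimate the conditional probability itself, and
use sums over the frontier only to cover the error of this estimate.

A \emph{state} is a pair $\sigma=(D,F)$ of disjoint subsets of $V$. For
$S\subset K$, let $f(\sigma;S)$ be the probability that every vertex of $S$ is
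the end of an open path that starts in $F$ and avoids $D$. In particular
$f(\sigma;\emptyset)=1$. The event in question is increasing, and
\begin{align}
f(D',F';S)&\le f(D,F;S)\qquad\text{if }D'\supset D\text{ and }F'\subset F,
\label{mono}\\
f(\sigma;S)f(\sigma;T)&\le f(\sigma;S\cup T),\label{super}
\end{align}
the latter by (\ref{harris}). For the search from $s$ and $\Gamma=A(s,K_0)$ with
$K_0\subset K$, (\ref{cut}) gives
\begin{equation}\label{ft}
f_t(Y_t)=f(D,F;K_0\setminus C).
\end{equation}
For nonempty $T\subset K$, let $h(v,T)=P(A(v,T))$. Define a positive linear
operator $H$ by
\begin{equation}\label{H}
(H\varphi)(\sigma;S)=\sum_{v\in F}\ \sum_{\emptyset\ne T\subset S}
h(v,T)\,\varphi(\sigma;S\setminus T).
\end{equation}
Note that $H^{k+1}=0$. Put $\gamma=1/(12n2^k)$. We call a function
$g(\sigma;S)$ \emph{admissible} for $P$ if
\begin{equation}\label{adm}
f\le g\le2f+3\gamma Hg\qquad\text{for all }\sigma\text{ and }S.
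\end{equation}
The next two lemmas show that an admissible function for $P_{j-1}$ yields
estimates and samples under $P_j$, and that these in turn yield an admissible
function for $P_j$.

\begin{lemma}\label{lem3}
Let $g$ be admissible for $P_{j-1}$. Let $s\in V$ and
$\emptyset\ne K_0\subset K$ be such that $\Gamma=A(s,K_0)$ is nonempty. For the
search from $s$, put $g_t=g(D,F;K_0\setminus C)$ for $t<n$ and
$g_n=\one_\Gamma$. Then $(g_t)$ is an $8$-majorant under $P_j$.
\end{lemma}

\begin{proof}
Let $f$, $h$ and $H$ now refer to $P_j$, and let $\alpha=P_j(\Gamma)$. By
(\ref{ann}) and (\ref{adm}), $f\le g\le4f+6\gamma Hg$. The first inequality and
(\ref{ft}) give (C1). Iterating the second gives
\begin{equation}\label{series}
g\le4\sum_{i=0}^k(6\gamma)^iH^if.
\end{equation}
Let $(D,F,C)$ be the sets at stage $t$, and write $\sigma=(D,F)$ and
$S=K_0\setminus C$. Then $(H^if)(\sigma;S)$ is the sum, over $v_1,\dots,v_i\in V$
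and pairwise disjoint nonempty $T_1,\dots,T_i\subset K_0$ with union $T$, of
\begin{equation}\label{term}
\one_{\{v_1,\dots,v_i\in F,\ T\subset S\}}\,f(\sigma;S\setminus T)
\prod_{a=1}^ih(v_a,T_a).
\end{equation}
Fix such a choice. With $B_v$ as in (\ref{Bv}), define the increasing event
\[
B=A(s,K_0\setminus T)\cap B_{v_1}\cap\dots\cap B_{v_i}.
\]
If the indicator in (\ref{term}) equals $1$, then the record implies
$B_{v_1},\dots,B_{v_i}$, and by (\ref{cut}) the conditional probability of $B$
is $f(\sigma;S\setminus T)$. The expectation of (\ref{term}) is therefore at most
\[
P_j(B)\prod_{a=1}^iP_j(A(v_a,T_a))
\le P_j\Bigl(B\cap\bigcap_{a=1}^iA(v_a,T_a)\Bigr)\le\alpha,
\]
by (\ref{harris}) and because the last intersection is contained in $\Gamma$.
There are at most $(n2^k)^i$ choices, so (\ref{series}) gives
$Eg_t(Y_t)\le4\alpha\sum_i(6\gamma n2^k)^i\le8\alpha$.
\end{proof}

\begin{lemma}\label{lem4}
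Let $P$ be any of the measures $P_j$ and let $0<\eta<1$. Suppose that we are
given numbers $\wh h(v,T)$, each of $\poly(N)$ bits, with
\begin{equation}\label{hhat}
h\le\wh h\le\{1+1/(2k)\}h.
\end{equation}
Suppose also that we are given $N_0=2^{O(k)}n^2\{n+\log(1/\eta)\}$ samples from
$P(\cdot\,|\,A(v,T))$ for each pair with $h(v,T)>0$, all the samples being
independent. From these data and auxiliary random numbers we can define a
function $g$ that is admissible for $P$ with probability at least $1-\eta$. Each
value of $g$ can be computed from the stored data in time
$2^{O(k)}\poly(N,\log(1/\eta))$.
\end{lemma}

\begin{proof}
In the Appendix we construct, for each $\sigma$ and each nonempty $S$, an
estimate $\wh f(\sigma;S)\ge0$ such that
\begin{equation}\label{inner}
P\{f-\gamma Hf\le\wh f\le2f+\gamma Hf\text{ at }(\sigma;S)\}\ge3/4.
\end{equation}
It takes time $2^{O(k)}\poly(N)$. Its random input, which we call a \emph{seed},
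consists of $2^{O(k)}n^2$ samples from each of the laws $P(\cdot\,|\,A(v,T))$,
together with independent uniform variables. The law of the seed does not depend
on $(\sigma;S)$.

Store $R$ independent seeds, and let $\bar f(\sigma;S)$ be the median of the $R$
estimates computed from them. There are at most $3^n2^k$ arguments $(\sigma;S)$,
and $k\le n$. By the median rule and a union bound, some
$R=O(n+\log(1/\eta))$ ensures that, with probability at least $1-\eta$,
\begin{equation}\label{unif}
f-\gamma Hf\le\bar f\le2f+\gamma Hf
\qquad\text{for all }\sigma\text{ and all }S\ne\emptyset.
\end{equation}
Let $\wh H$ be the operator (\ref{H}) with $\wh h$ in place of $h$, and define
$g$ by recursion on $|S|$:
\[
g(\sigma;\emptyset)=1,\qquad
g(\sigma;S)=\bar f(\sigma;S)+\gamma(\wh Hg)(\sigma;S).
\]
For given $\sigma$, all these values can be computed from at most $2^k$ values
of $\bar f$. Assume (\ref{unif}). At $(\sigma;S)$ we then have
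$g\ge f-\gamma Hf+\gamma Hg$, and so $g\ge f$ by induction on $|S|$. Since
$\wh h\le2h$, it follows that
$g\le2f+\gamma Hf+2\gamma Hg\le2f+3\gamma Hg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $0<\eta<1$. Under $P_0$ every vertex is open, so $f$ can be computed by
graph search, and $g=f$ is admissible. Suppose that we have an admissible
function for $P_{j-1}$. By Lemma~\ref{lem3}, we can apply Lemma~\ref{lem1} under
$P_j$, with $\kappa=8$, to each of the at most $n2^k$ nonempty events $A(v,T)$.
We do so in two ways, using fresh randomness for every run.

First, we use the median rule, with a relative error that is a small multiple of
$1/k$, and rescale the results. This gives numbers satisfying (\ref{hhat}) under
$P_j$, except with probability $\eta$. Second, we generate each of the at most
$N_1=n2^kN_0$ samples required by Lemma~\ref{lem4} by a separate run with
$m=\lceil8n^2N_1^2/\eta^2\rceil$ particles. The law of each sample is within
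total variation distance $\eta/N_1$ of the required law. The whole collection
can therefore be coupled with exact independent samples so that the two agree
except with probability $\eta$. Lemma~\ref{lem4} now gives an admissible
function for $P_j$, with total failure probability at most $3\eta$ for this step.

The new function is evaluated from its own stored data, without calling the
earlier ones. Hence every step takes time $2^{O(k)}\poly(N,1/\eta)$, and we
obtain an admissible function for $P_{b-1}$ with probability at least
$1-3b\eta$. Apply Lemmas~\ref{lem1} and~\ref{lem3} once more, to $A(s,K)$ under
$P_b=P$. With $\eta=1/(24b)$ and $m=\lceil512n^2/\varepsilon^2\rceil$, the
relative error exceeds $\varepsilon$ with probability at most $1/8+1/8$. The
median of $O(\log(2/\delta))$ independent repetitions of the entire construction
is an $(\varepsilon,\delta)$-approximation. With $\eta=\varepsilon/(6b)$ and
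$m=\lceil32n^2/\varepsilon^2\rceil$, the law of $\wh\omega$ is within
$\varepsilon$ of $P(\cdot\,|\,A(s,K))$.
\end{proof}

\subsection{Implementation and discussion}

The time bounds above count bit operations. Every stored estimate of a value of
$h$ is computed with a constant factor more accuracy than stated, and is then
rounded up to $O(\log(2k))$ significant binary digits, with $k=1$ in
Theorem~\ref{th1}. Since the nonzero values of $h$ are at least $2^{-b}$, the
stored numbers have $\poly(N)$ bits at every step of the schedule. All other
arithmetic is done exactly, with rational numbers whose lengths are within the
stated time bounds.

Random choices are made by comparing uniform variables with rational thresholds,
and the binary digits of these variables are generated on demand. A given
comparison needs more than $c$ digits with probability $O(2^{-c})$. A union
bound, which for the seeds runs over all $(\sigma;S)$, shows that the number of
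digits needed is within the time bounds, except with a probability that can be
absorbed in $\eta$. The algorithm is stopped, with an arbitrary output, if it
exceeds its time bound. This can happen only on the failure events already
counted.

We have not tried to minimize the degrees of the polynomials or the constant in
$2^{O(k)}$, and we make no claim about practical speed. The theorems control the
relative error of $\alpha$ and not that of $1-\alpha$. The latter is a different
problem when $\alpha$ is close to $1$; see Karger \cite{Kar} for the
all-terminal case. We also leave open whether Theorem~\ref{th2} extends to
terminals that must be reached within given distances. The decomposition
(\ref{rec}) in the Appendix does not hold in that setting.

\section{Illustrative examples}\label{sec4}

The two examples below translate Theorems~\ref{th2} and~\ref{th1} to networks
with random edges.

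\begin{example}\label{ex2}
Suppose that each edge $e$ of a network operates independently with probability
$p_e>0$. Replace $e$ by a new vertex that is open with probability $p_e$. For a
directed edge from $u$ to $w$, insert the arcs $u\to e$ and $e\to w$. For an
undirected edge, insert $w\to e$ and $e\to u$ as well. The original vertices are
open with probability $1$, or with their own probabilities if they too can fail.
Then (\ref{p2}) is the $K$-terminal reliability. In the undirected case it is
the probability that $K\cup\{s\}$ lies in one component. Theorem~\ref{th2}
approximates it in polynomial time whenever $k=O(\log N)$.

The standard reduction to the Steiner tree problem shows that the order of the
exponent cannot be improved. Take a graph with $k$ edges and no isolated
vertices, whose smallest vertex cover has size $c$. Form an undirected network
with a source $s$, a node joined to $s$ for each vertex of the graph, and a
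terminal for each edge of the graph, joined to the nodes of its two ends. The
network has at most $4k$ edges. Let each operate with probability
$p=2^{-4k-3}$.

If a connected subgraph contains $s$, all the terminals and $i$ other nodes,
then it has at least $k+i$ edges and these $i$ nodes form a vertex cover.
Conversely, a cover of size $c$ gives such a subgraph with $k+c$ edges. Hence
\[
p^{k+c}\le\alpha\le2^{4k}p^{k+c}=p^{k+c-1}/8,
\]
and an estimate of $\alpha$ with relative error $1/3$ determines $c$. The
exponential time hypothesis for randomized algorithms states that 3-SAT with $n$
variables has no bounded-error algorithm running in time $2^{o(n)}$. By the
results of Impagliazzo, Paturi and Zane \cite{IPZ}, it implies that $c$ cannot
be found in time $2^{o(k)}$. Under this hypothesis, $2^{O(k)}$ cannot be
replaced by $2^{o(k)}$ in Theorem~\ref{th2}, even for undirected networks with
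equal edge probabilities.
\end{example}

\begin{example}\label{ex3}
Consider first-passage percolation on a finite directed or undirected graph. The
edge lengths $X_e$ are independent, and each has an explicitly given finitely
supported law on $\{0,1,2,\dots\}\cup\{\infty\}$ with rational probabilities.
Let $x_1<\dots<x_r$ be the finite values that $X_e$ takes with positive
probability. Replace $e$ by $r$ parallel copies, the $i$th having length $x_i$
and operating independently with probability $P\{X_e=x_i\}/P\{X_e\ge x_i\}$. The
length of the shortest operating copy has the same law as $X_e$. Now turn each
copy into a vertex as in Example~\ref{ex2}, and give the original vertices
length $0$. Then $d(s,z)$ has the law of the passage time from $s$ to $z$.

Theorem~\ref{th1} therefore approximates the distribution function of the
passage time at any point, however far in the lower tail, in time polynomial in
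the binary length of the input. It also samples the new network conditionally on
a short passage time, and taking the shortest operating copy of each edge gives
a sample of $(X_e)$ under the same condition. When the graph is a single path,
the passage time is a sum of independent random variables, as in \cite{LS} and
in Example~1 of \cite{CL}.
\end{example}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Proof of (\ref{table}) and (\ref{inner})}

\begin{proof}[Proof of \textup{(\ref{table})}]
Fix $v$ and write $h(x)=h_j(v,x)$. Let $x_0$ be the least length of a path from
$v$ to $z$ in $G$. Put $\wh h(x)=0$ for $x<x_0$, and assume that $x_0\le L$. On
$[x_0,L]$ the function $h$ is nondecreasing, with values in $[2^{-b},1]$. A
request at $x$ returns a number $\wt h(x)\in[h(x),2h(x)]$.

Make requests at $x_0$ and $L$, and start from the interval $[x_0,L]$. Whenever
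a current interval $[x,x']$ has $x'-x\ge2$ and $\wt h(x')>4\wt h(x)$, make a
request at $\lfloor(x+x')/2\rfloor$ and split the interval there. An interval
that is split has $h(x')>2h(x)$. Intervals at the same depth of the recursion
have disjoint interiors, so at most $b$ of them are split. Splitting occurs at
no more than $\lceil\log_2(L+1)\rceil$ depths, which gives the asserted number
of requests.

For an integer $y\in[x_0,L]$, let $\wh h(y)=\wt h(x')$, where $x'$ is the
smallest requested point with $x'\ge y$. Then $\wh h(y)\ge h(y)$. If $y=x'$,
then $\wh h(y)\le2h(y)$. Otherwise $y$ is interior to an interval $[x,x']$ that
was not split, and $\wh h(y)\le4\wt h(x)\le8h(y)$.
\end{proof}

To prove (\ref{inner}), we first write $f$ as the value of a process with at
most $k$ steps. Given a state $\sigma=(D,F)$, a nonempty set $U\subset K$ and a
configuration $\omega$, one \emph{step} proceeds as follows. Take the first
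vertex $v$ of $F$ and test it. Whenever a vertex is found open, test all its
out-neighbors that are not in $D$. Each tested vertex is at once added to $D$
and removed from $F$. When there is nothing more to test, call the vertices
found open since $v$ was taken the \emph{cluster} of $v$. If the cluster
contains no vertex of $U$, repeat with the first vertex still in $F$. Otherwise
stop and \emph{report} $(v,T,\sigma')$, where $T$ is the intersection of the
cluster with $U$ and $\sigma'=(D',F')$ is the current state. If $F$ is exhausted
without a report, the step fails.

Let $Q_{U,T}(\sigma,\sigma')=\sum_vP\{\text{the step reports }(v,T,\sigma')\}$.
We claim that
\begin{equation}\label{rec}
f(\sigma;U)=\sum_{\emptyset\ne T\subset U}\ \sum_{\sigma'}
Q_{U,T}(\sigma,\sigma')f(\sigma';U\setminus T).
\end{equation}
Here and in the rest of this paragraph, $(D,F)$ is the state at the start of the
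step. Every open vertex tested during the step is the end of an open path from
$F$ avoiding $D$, and all its out-neighbors lie in $D'$. So an open path that
avoids $D$ and meets $D'\setminus D$ stays in $D'\setminus D$ from then on. If
the step fails, every path from $F$ starts in this set, and no vertex of $U$ is
reached. If it reports $(v,T,\sigma')$, then $T$ is reached, and
$D'\setminus D$ contains no open vertex of $U\setminus T$. A vertex of
$U\setminus T$ is then reached from $F$ avoiding $D$ if and only if it is
reached from $F'$ avoiding $D'$. Given the outcomes of the tests, the
coordinates outside $D'$ have their original law, and (\ref{rec}) follows.

\begin{proof}[Proof of \textup{(\ref{inner})}]
A report $(v,T,\sigma')$ can occur only on $A(v,T)$. It can therefore be
simulated by drawing $\omega$ from $P(\cdot\,|\,A(v,T))$ and attaching the
weight $h(v,T)$. Using $\wh h$ in place of $h$ replaces $Q_{U,T}$ by
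\[
\wt Q_{U,T}(\sigma,\sigma')=\sum_{v:\,h(v,T)>0}\wh h(v,T)\,
P\{\text{the step reports }(v,T,\sigma')\,|\,A(v,T)\}.
\]
By (\ref{hhat}), $Q\le\wt Q\le\{1+1/(2k)\}Q$. Define $\wt f$ by
$\wt f(\cdot\,;\emptyset)=1$ and the recursion (\ref{rec}) with $\wt Q$ in place
of $Q$. Since $\{1+1/(2k)\}^k<2$,
\begin{equation}\label{ftilde}
f\le\wt f\le2f.
\end{equation}

Fix $\sigma=(D,F)$ and $S\ne\emptyset$, and let $r=(16\cdot2^k/\gamma)^2$. We
maintain a finite measure $\mu_U$ on states for each $U\subset S$. Initially
$\mu_S$ is the unit mass at $\sigma$ and the other measures are zero. Process
the nonempty sets $U\subset S$ in order of nonincreasing cardinality. When $U$
is processed, let $w_U$ be the total mass of $\mu_U$. If $w_U>0$, do the
following $r$ times, independently, for each $v\in F$ and each nonempty
$T\subset U$ with $h(v,T)>0$:
\begin{quote}
Draw a state from $\mu_U/w_U$ and a configuration from $P(\cdot\,|\,A(v,T))$,
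and perform one step with the set $U$. If it reports $(v,T,\sigma')$ for this
pair $(v,T)$, add the mass $w_U\wh h(v,T)/r$ at $\sigma'$ to
$\mu_{U\setminus T}$.
\end{quote}
Let $\wh f(\sigma;S)$ be the final total mass of $\mu_\emptyset$. A seed
consists of one configuration and one uniform variable for each $(U,v,T,i)$ with
$\emptyset\ne T\subset U\subset K$, $v\in V$, $h(v,T)>0$ and $1\le i\le r$. It
thus contains at most $2^kr=2^{O(k)}n^2$ samples from each conditional law. At
most $3^knr$ steps are performed, as required for the time bound.

We first bound $Ew_U$. The conditional mean of the measure added to
$\mu_{U\setminus T}$ when $U$ is processed is $\mu_U\wt Q_{U,T}$. Hence $Ew_U$
is the sum, over all chains $S=U_0\supsetneq\dots\supsetneq U_i=U$, of the total
masses of
\[
\delta_\sigma\wt Q_{U_0,U_0\setminus U_1}\cdots
\wt Q_{U_{i-1},U_{i-1}\setminus U_i}.
\]
Replacing $\wt Q$ by $Q$ loses a factor of at most $2$. Successive steps test
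disjoint sets of vertices, so they may be performed on a single configuration
with law $P$. The sum with $Q$ is then the probability that the set of terminals
still to be found is at some time equal to $U$. On this event all of
$S\setminus U$ is reached from $F$ avoiding $D$. Therefore
\begin{equation}\label{mass}
Ew_U\le2f(\sigma;S\setminus U).
\end{equation}

Now let $X$ be the sum of $\mu_U(\wt f(\cdot\,;U))$ over the sets $U$ not yet
processed, including $U=\emptyset$. It starts at $\wt f(\sigma;S)$ and ends at
$\wh f(\sigma;S)$. By the recursion defining $\wt f$, it is a martingale as the
sets are processed. Processing $U$ removes the term for $U$ and adds, for each
pair $(v,T)$, the average of $r$ conditionally independent and identically
distributed variables. Each of these equals
$w_U\wh h(v,T)\wt f(\sigma';U\setminus T)$ if the step reports $(v,T,\sigma')$,
and $0$ otherwise. Every state $\sigma'=(D',F')$ that occurs has $D'\supset D$
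and $F'\subset F$. By (\ref{mono}), (\ref{hhat}) and (\ref{ftilde}), these
variables lie between $0$ and $4w_Uh(v,T)f(\sigma;U\setminus T)$, so their
standard deviation is at most half of that number. The increment $\Delta_U$ of
$X$ thus satisfies
\begin{align*}
E|\Delta_U|
&\le\frac{2Ew_U}{\sqrt r}\sum_{v\in F}\ \sum_{\emptyset\ne T\subset U}
h(v,T)f(\sigma;U\setminus T)\\
&\le\frac4{\sqrt r}\sum_{v\in F}\ \sum_{\emptyset\ne T\subset U}
h(v,T)f(\sigma;S\setminus T)\le\frac4{\sqrt r}(Hf)(\sigma;S),
\end{align*}
where the second inequality uses (\ref{mass}) and (\ref{super}). Summing over
the at most $2^k$ sets $U$ gives
\[
E|\wh f(\sigma;S)-\wt f(\sigma;S)|\le\frac\gamma4(Hf)(\sigma;S).
\]
Markov's inequality and (\ref{ftilde}) now yield (\ref{inner}).
\end{proof}

\end{document}
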